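\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\IH}{I^{\mathcal{H}}}
\newcommand{\IV}{I^{\mathcal{V}}}
\newcommand{\Cp}{\mathcal{C}^\infty_{\mathrm{pol}}}
\newcommand{\Cc}{\mathcal{C}^\infty_c}
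\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dimension-independent gradient bounds]{Dimension-independent gradient bounds on Carnot groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which families of Carnot groups of step two satisfy the $L^1$ gradient bound of H.-Q.~Li with a common constant. The best constant is bounded above and below in terms of a single number $\kappa$, computed from the structure matrices, with no reference to the dimension of either layer. The same holds for the logarithmic Sobolev constant of the heat kernel measure. No product structure is assumed. The proof combines a Riccati equation for the horizontal Hessian with an energy identity on Wiener space. As an application, we characterize the infinite-dimensional Heisenberg-like groups, with center of finite or infinite dimension, whose hypoelliptic heat kernel measure satisfies a logarithmic Sobolev inequality.
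\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the size of the constant in the gradient bound
\begin{equation}\label{eq:Li}
|\nabla P_tf|\le K\,P_t|\nabla f|,
\end{equation}
where $P_t$ is the heat semigroup of a Carnot group and $\nabla$ is the horizontal gradient. This inequality is the substitute for nonnegative Ricci curvature on such groups. It implies logarithmic Sobolev and Gaussian isoperimetric inequalities for the heat kernel measure \cite{BBBC}, and it is dual to a Lipschitz bound for the heat flow in the $L^\infty$-Wasserstein distance \cite{Kuwada}. In Riemannian geometry the corresponding constants depend on a curvature bound and not on the dimension, which is why they survive in infinite dimensions. We ask which quantity plays the role of the curvature bound in \eqref{eq:Li}.

For a fixed group the inequality is now well understood. Its $L^p$ versions, $p>1$, were proved in \cite{DriverMelcher, Melcher}. The endpoint \eqref{eq:Li} is due to H.-Q.~Li \cite{Li} on the Heisenberg group, see also \cite{BBBC}. It was extended to H-type groups in \cite{Eldredge, HuLi} and to the free group of step two with three generators in \cite{MaoZhang}. Very recently Baudoin and Yang \cite[Theorem~E]{BaudoinYang} proved it on every Carnot group. Their argument passes through volume doubling and a Li--Yau inequality, and their constant depends on the homogeneous dimension.

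Two methods are known to give constants that do not depend on the dimension. The first is tensorization followed by projection. It was used by Gordina and Luo \cite{GordinaLuo} for the logarithmic Sobolev inequality, and by Zhang \cite{Zhang} and by Baudoin, Gordina and Sarkar \cite{BGS} for gradient bounds. The paper \cite{BGS}, which is our starting point, covers all groups of step two whose structure matrices commute. The method needs the group to be a quotient of a product of groups of bounded dimension. The second method is the generalized curvature-dimension inequality of Baudoin and Garofalo \cite{BaudoinGarofalo}. It applies to all groups of step two and gives dimension-independent \emph{reverse} inequalities \cite{BaudoinBonnefont, BGM}. However, the gradient bounds that it produces have the vertical gradient of $f$ on the right-hand side \cite{BaudoinBonnefont, Baudoin}.

We show that the vertical gradient can be removed at a cost that does not depend on the dimension. Let $A_1,\dots,A_m$ be the structure matrices of a Carnot group of step two, chosen orthonormal for the Hilbert--Schmidt inner product, and let $\kappa$ be the largest eigenvalue of $\sum_lA_l^\top A_l$. Theorem~\ref{thm:main} says that the best constant in \eqref{eq:Li} lies between $\sqrt\kappa$ and a number depending only on $\kappa$. Consequently a family of such groups satisfies the gradient bound, the Poincar\'e inequality or the logarithmic Sobolev inequality with a common constant if and only if $\kappa$ is bounded on the family. Commuting matrices have $\kappa\le1/2$, H-type groups have $\kappa<1$, and for the group attached to a graph $2\kappa$ is the maximal degree. In infinite dimensions the condition $\kappa<\infty$ is necessary and sufficient (Theorem~\ref{thm:infinite}).

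The proof uses no pointwise estimate of the heat kernel and no volume estimate. It has two new ingredients. The first, Proposition~\ref{prop:A}, makes the coefficient of the vertical gradient in the logarithmic Sobolev inequality arbitrarily small. We regard the vertical gradient of $\log P_tf$ as a skew-symmetric matrix. Its small singular values are controlled by an integration by parts, and its large singular values by a Riccati equation on the subspace that they span. The remaining vertical term is harmless after a convolution on the left with the heat kernel at a small time $a$, an operation which commutes with $\nabla$. The second ingredient, Proposition~\ref{prop:B}, shows that $\nabla P_tf$ is still controlled by the entropy which survives this convolution. It rests on an identity for the Ornstein--Uhlenbeck semigroup on Wiener space, which expresses in this setting that geodesics have constant speed. Several of the tools are classical. We compute along the entropy-minimizing drift of F\"ollmer, as in \cite{Lehec}. The Riccati equation is a relative of the one in \cite{Hamilton}, and we integrate it as in the proof of Myers' theorem. The last step uses the isoperimetric interpolation of Bakry and Ledoux \cite{BakryLedoux}.

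Section~\ref{sec:setting} contains the setting, the main result and the consequences of the Bochner formula that we need. The main result is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} is devoted to examples, including homogeneous spaces and infinite-dimensional groups.

\section{Functional inequalities on Carnot groups of step two}\label{sec:setting}

For $n\times n$ matrices we write $\langle A,B\rangle=\tr(A^\top B)$ and $\|A\|^2=\langle A,A\rangle$, and $\|A\|_{\op}$ is the operator norm. Let $A_1,\dots,A_m$ be linearly independent skew-symmetric $n\times n$ matrices. For $\lambda\in\R^m$ and $v,w\in\R^n$ put $A_\lambda=\sum_l\lambda_lA_l$, and define $[v,w]\in\R^m$ by $\lambda\cdot[v,w]=\langle A_\lambda v,w\rangle$. Every Carnot group of step two is of the form $\GG=\R^n\times\R^m$ with
\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big),
\]
the first layer $\R^n$ carrying the Euclidean inner product. The identity is denoted by $o$. A linear change of the variable $z$ does not affect the sub-Riemannian structure, so we may and do assume that
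\begin{equation}\label{eq:normal}
\langle A_l,A_k\rangle=\delta_{lk},\qquad\text{that is,}\qquad\|A_\lambda\|=|\lambda|.
\end{equation}
We then set
\begin{equation}\label{eq:kappa}
\kappa(\GG)=\sup_{|v|=1}\sum_{l=1}^m|A_lv|^2 .
\end{equation}
This number depends only on the subspace of $\mathfrak{so}(n)$ spanned by the $A_l$, and it increases with that subspace.

Let $Z_l=\partial/\partial z_l$ and $Zf=(Z_1f,\dots,Z_mf)$. The left-invariant and right-invariant horizontal gradients are
\[
\nabla f=(X_1f,\dots,X_nf)=\partial_xf+\tfrac12A_{Zf}\,x,\qquad \wh\nabla f=\partial_xf-\tfrac12A_{Zf}\,x,
\]
and $[X_j,X_k]=\sum_l(A_l)_{kj}Z_l$. For $W:\GG\to\R^n$ we write $\dv W=\sum_jX_jW_j$. If $B$ is a Brownian motion in $\R^n$, then
\[
g_t=\Big(B_t,\ \frac12\int_0^t[B_s,dB_s]\Big)
\]
is the diffusion generated by $L=\frac12\sum_jX_j^2$. Its law at time $t$ is denoted by $\mu_t$, and the heat semigroup is $P_tf(g)=\E f(gg_t)$.

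Let $\Cp$ be the space of smooth functions which, together with all their derivatives, have polynomial growth. Let $\cI:[0,1]\to[0,1/2]$ be the Gaussian isoperimetric function, so that $\cI(0)=\cI(1)=0$ and $\cI\cI''=-1$. We consider the following inequalities, required for all $t>0$ and $f\in\Cp$.
\begin{enumerate}[leftmargin=*]
\item \emph{Gradient bound:}
\begin{equation}\label{eq:GB}
|\nabla P_tf|\le C\,(P_t|\nabla f|^p)^{1/p}.\tag{$\mathrm{GB}_p$}
\end{equation}
\item \emph{Poincar\'e inequality:}
\begin{equation}\label{eq:PI}
P_t(f^2)-(P_tf)^2\le Ct\,P_t|\nabla f|^2.\tag{PI}
\end{equation}
\item \emph{Logarithmic Sobolev inequality:}
\begin{equation}\label{eq:LSI}
P_t(f^2\log f^2)-P_t(f^2)\log P_t(f^2)\le2Ct\,P_t|\nabla f|^2.\tag{LSI}
\end{equation}
\item \emph{Gaussian isoperimetric inequality:} if $0\le f\le1$,
\begin{equation}\label{eq:GII}
\cI(P_tf)\le P_t\cI(f)+C\sqrt t\,P_t|\nabla f|.\tag{GII}
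\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:main}
There is a nondecreasing function $K:(0,\infty)\to(0,\infty)$ such that on every Carnot group $\GG$ of step two
\[
|\nabla P_tf|\le K(\kappa(\GG))\,P_t|\nabla f|\qquad\text{for all }t>0,\ f\in\Cp .
\]
Conversely, if $(\mathrm{GB}_2)$ holds with constant $C$, then $\kappa(\GG)\le\frac58C^2$, and if \eqref{eq:PI} holds with constant $C$, then $\kappa(\GG)\le\frac52C$.
\end{theorem}

\begin{corollary}\label{cor:main}
Every Carnot group of step two satisfies \eqref{eq:PI} and \eqref{eq:LSI} with $C=K(\kappa(\GG))^2$, and \eqref{eq:GII} with a constant depending only on an upper bound for $\kappa(\GG)$. For a family of such groups and any $p\in[1,2]$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\kappa$ is bounded on the family;
\item \eqref{eq:GB} holds with a common constant;
\item \eqref{eq:LSI} holds with a common constant;
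\item \eqref{eq:PI} holds with a common constant.
\end{enumerate}
\end{corollary}

\begin{remark}
Without the normalization \eqref{eq:normal}, the operator $2L$ satisfies the generalized curvature-dimension inequality $\mathrm{CD}(0,\rho_2,\kappa',n)$ of \cite{BaudoinGarofalo}, where $\rho_2=\frac14\inf_{|\lambda|=1}\|A_\lambda\|^2$ and $\kappa'$ is the right-hand side of \eqref{eq:kappa}. Diagonalizing the Gram matrix of the $A_l$ gives $\kappa(\GG)\le\kappa'/(4\rho_2)$. Thus the ratio $\kappa'/\rho_2$, which governs the reverse inequalities of \cite{BaudoinBonnefont}, also governs \eqref{eq:Li}.
\end{remark}

\begin{remark}
The content of Theorem~\ref{thm:main} is the upper bound. The converse is a short computation with a polynomial modelled on a test function of \cite{DriverMelcher}. The function $K$ given by our proof is much larger than the lower bound, and we do not determine its true rate of growth.
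\end{remark}

\subsection{Bochner identities and reverse inequalities}

Until the upper bound in Theorem~\ref{thm:main} is proved, $\kappa$ is any number with $\kappa\ge\kappa(\GG)$, and $\sigma=1+8\kappa$. \emph{The letter $C$ denotes constants depending only on $\kappa$, and $C_\eps$ denotes constants depending only on $\kappa$ and $\eps$.} By duality, \eqref{eq:kappa} gives
\begin{equation}\label{eq:dual}
\Big|\sum_lA_lc_l\Big|^2\le\kappa\sum_l|c_l|^2,\qquad c_1,\dots,c_m\in\R^n.
\end{equation}

The density $p_t$ of $\mu_t$ is a positive Schwartz function and $p_t(g^{-1})=p_t(g)$, see \cite[Chapter~1.G]{FollandStein} and \cite[Chapter~IV]{VSC}. We put $\xi_t=\nabla\log p_t$. The automorphism $\tau_s(x,z)=(\sqrt s\,x,sz)$ maps $\mu_t$ to $\mu_{st}$, and
\begin{equation}\label{eq:right}
\nabla P_tf(o)=\mu_t(\wh\nabla f).
\end{equation}
We shall also use $\wh P_tf(g)=\E f(g_tg)$, which commutes with $\nabla$, $Z$ and $P_s$.

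Let $\cA$ be the space of sums of a constant and a Schwartz function, and let $\cA_+=\{f\in\cA:\inf f>0\}$. Both are preserved by $P_t$ and $\wh P_t$. For $f\in\cA$, all derivatives of $P_sf$ along $X_j$, $Z_l$ and $\partial_s$ are bounded when $s$ is bounded. This justifies the differentiations and integrations by parts below. For $f\in\cA_+$ we write
\begin{gather*}
\Ent_t(f)=\mu_t(f\log f)-\mu_t(f)\log\mu_t(f),\\
\IH_t(f)=\mu_t\big(|\nabla f|^2/f\big),\qquad \IV_t(f)=\mu_t\big(|Zf|^2/f\big).
\end{gather*}

Fix $T>0$ and $f\in\cA_+$. For $0\le t\le T$ let
\[
f_t=P_{T-t}f,\quad b=\nabla\log f_t,\quad\Lambda=Z\log f_t,\quad c_l=\nabla\Lambda_l,\quad\sH_{kj}=X_jb_k,
\]
and $|c|^2=\sum_l|c_l|^2$. Let $\cL=\partial_t+L+\langle b,\nabla\rangle$ and $E_tw=\mu_t(w(t,\cdot)f_t)$. Since $(\partial_t+L)f_t=0$, we have
\begin{equation}\label{eq:rules}
\frac d{dt}E_tw=E_t\cL w,\qquad E_t\dv W=-E_t\langle W,b+\xi_t\rangle\quad(t>0).
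\end{equation}

\begin{lemma}\label{lem:bochner}
We have $\sH-\sH^\top=A_\Lambda$ and
\begin{equation}\label{eq:first}
\cL\log f_t=\tfrac12|b|^2,\qquad\cL\Lambda=0,\qquad\cL b=A_\Lambda b+\sum_lA_lc_l .
\end{equation}
If $\Pi$ is a constant orthogonal projection of $\R^n$ and $S_l=\Pi A_l-A_l\Pi$, then
\begin{equation}\label{eq:riccati}
\cL\tr(\Pi\sH)=-\|\sH\Pi\|^2+2\sum_l\langle\Pi A_lb,c_l\rangle+\dv\sum_lS_lc_l .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\sH-\sH^\top$ is the commutation rule of the $X_j$. The first two identities in \eqref{eq:first} follow from $(\partial_t+L)\log f_t=-\frac12|b|^2$, because $Z_l$ commutes with every $X_j$. Next, $[L,X_k]=\sum_{j,l}(A_l)_{kj}X_jZ_l$, so for smooth $w$
\[
\cL\nabla w=\nabla\cL w+\sum_lA_l\nabla Z_lw+A_{Zw}b-\sH^\top\nabla w .
\]
For $w=\log f_t$ we have $\nabla\cL w=\sH^\top b$, which gives the third identity. For $w=b_k$ we have $Z_lw=c_{l,k}$, the $k$-th component of $c_l$, and we obtain
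\begin{align*}
\cL\sH_{kj}=(A_\Lambda\sH-\sH^2)_{kj}&+\sum_l\big((A_lb)_k\,c_{l,j}+(A_lb)_j\,c_{l,k}\big)\\
&+\sum_l\big(X_j(A_lc_l)_k+(A_l\nabla c_{l,k})_j\big).
\end{align*}
Here $A_\Lambda\sH-\sH^2=-\sH^\top\sH$. Multiplying by $\Pi_{jk}$ and summing over $j,k$ gives \eqref{eq:riccati}.
\end{proof}

For $0\le s\le T$ put
\[
\Phi(s)=\IH_{T-s}(P_sf)=E_{T-s}|b|^2,\qquad\Psi(s)=\IV_{T-s}(P_sf)=E_{T-s}|\Lambda|^2 .
\]
By \eqref{eq:rules} and \eqref{eq:first},
\begin{equation}\label{eq:entropy}
\Ent_T(f)-\Ent_{T-s}(P_sf)=\frac12\int_0^s\Phi,\qquad\Psi'(s)=-E_{T-s}|c|^2 .
\end{equation}
Inequality \eqref{eq:RLSI} below is the reverse logarithmic Sobolev inequality of \cite{BaudoinBonnefont}. We include the proof to keep track of the constants.

\begin{lemma}\label{lem:reverse}
For $0\le s_0\le s\le T$,
\begin{gather}
\Phi(s)\le2\Phi(s_0)+2\kappa(s-s_0)\Psi(s_0),\label{eq:growth}\\
T\,\Phi(T)+\tfrac18T^2\,\Psi(T)\le2\sigma\Ent_T(f).\label{eq:RLSI}
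\end{gather}
Let $\omega(y)=y\sqrt{\log(1/y)}$. If $f\in\cA_+$ and $f\le1$, then on $\GG$
\begin{equation}\label{eq:pointwise}
\sqrt t\,|\nabla P_tf|+t\,|ZP_tf|\le C\omega(P_tf),\qquad t\,|Z\wh P_tf|\le C\omega(\wh P_tf).
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL|b|^2=\|\sH\|^2+2\langle b,\sum_lA_lc_l\rangle$ and $\|\sH\|^2\ge\frac14\|A_\Lambda\|^2=\frac14|\Lambda|^2$. By \eqref{eq:dual},
\[
\Phi'\le-\tfrac14\Psi+2\sqrt{\kappa\Phi|\Psi'|}.
\]
Hence $\sqrt{\Phi(s)}\le\sqrt{\Phi(s_0)}+\int_{s_0}^s\sqrt{\kappa|\Psi'|}$, and \eqref{eq:growth} follows from the Cauchy--Schwarz inequality. Also
\[
\big(s\Phi+\tfrac18s^2\Psi\big)'\le\Phi+2s\sqrt{\kappa\Phi|\Psi'|}-\tfrac18s^2|\Psi'|\le\sigma\Phi,
\]
and integration gives \eqref{eq:RLSI}. If $f\le1$, then $\Ent_t(f)\le\mu_t(f)\log(1/\mu_t(f))$. So \eqref{eq:pointwise} follows from \eqref{eq:RLSI} applied to $f(g\,\cdot)$ and to $f(\cdot\,g)$, the fields $Z_l$ being bi-invariant.
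\end{proof}

\begin{lemma}\label{lem:score}
Let $\phi\in\cA_+$ satisfy $\mu_t(\phi)=1$, and let $M$ be a nonnegative symmetric $n\times n$ matrix. Then
\[
\mu_t\big(\phi\,\langle M\xi_t,\xi_t\rangle\big)\le\frac{2\sigma}t\big(\tr M+2\|M\|_{\op}\Ent_t(\phi)\big).
\]
\end{lemma}

\begin{proof}
Fix $v\in\R^n$ and let $Y=-\langle v,\wh\nabla\log p_t\rangle$. By \eqref{eq:right} and \eqref{eq:RLSI}, every $\psi\in\cA_+$ with $\mu_t(\psi)=1$ satisfies
\[
\mu_t(\psi Y)=\langle v,\nabla P_t\psi(o)\rangle\le\Ent_t(\psi)+\frac{\sigma|v|^2}{2t}.
\]
Since $Y\in L^1(\mu_t)$, the inequality between the outer terms extends to all bounded probability densities $\psi$. Take $\psi$ proportional to $e^{\min(Y,N)}$ and let $N\to\infty$. This gives $\log\mu_t(e^Y)\le\sigma|v|^2/(2t)$. By the symmetry of $p_t$ under inversion, $\langle v,\xi_t\rangle$ has the same law as $Y$. Let $q=\|M\|_{\op}>0$, and let $\gamma$ be a standard Gaussian vector. Taking $v=(t/(2\sigma q))^{1/2}M^{1/2}\gamma$ and averaging over $\gamma$, we get
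\[
\mu_t\Big(\exp\frac{t\langle M\xi_t,\xi_t\rangle}{4\sigma q}\Big)\le\E\exp\frac{\langle M\gamma,\gamma\rangle}{4q}=\det\Big(I-\frac M{2q}\Big)^{-1/2}\le\exp\frac{\tr M}{2q}.
\]
It remains to use the inequality $\mu_t(\phi\,w)\le\Ent_t(\phi)+\log\mu_t(e^w)$.
\end{proof}

The last lemma of this section is an $L^1$ gradient bound with a vertical term, of the kind proved in \cite{Baudoin}.

\begin{lemma}\label{lem:L1}
For $f\in\cA$ and $T>0$,
\[
|\nabla P_Tf|\le2P_T|\nabla f|+2\sqrt{\kappa T}\,P_T|Zf| .
\]
\end{lemma}

\begin{proof}
With $f_t=P_{T-t}f$ and $e_1,\dots,e_n$ the standard basis, define the $\R^{n+m}$-valued functions
\[
V=\big(\nabla f_t,\ \sqrt{\kappa T}\,Zf_t\big),\qquad U_j=\big(-A_{Zf_t}e_j,\ (\kappa T)^{-1/2}[e_j,\nabla f_t]\big).
\]
Then $\langle U_j,V\rangle=0$ and $\sum_j|U_j|^2\le|Zf_t|^2+|V|^2/T$. Moreover
\[
\langle V,(\partial_t+L)V\rangle=\Big\langle\nabla f_t,\sum_lA_l\nabla Z_lf_t\Big\rangle=\tfrac12|Zf_t|^2+\sum_j\langle U_j,X_jV\rangle .
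\]
Let $w=(|V|^2+\eps)^{1/2}$, and let $Y_j$ be the component of $X_jV$ orthogonal to $V$. The chain rule gives
\[
w\,(\partial_t+L)w\ge\tfrac12|Zf_t|^2+\sum_j\big(\langle U_j,Y_j\rangle+\tfrac12|Y_j|^2\big)\ge-\frac{w^2}{2T}.
\]
Thus $e^{t/(2T)}P_tw(t,\cdot)$ is nondecreasing. Compare $t=0$ with $t=T$ and let $\eps\to0$.
\end{proof}

\section{Removal of the vertical gradient}\label{sec:proof}

Theorem~\ref{thm:main} is deduced from the three statements below. The first two are independent of each other, and together they imply the third.

\begin{proposition}\label{prop:A}
For all $\eps>0$, $0<T\le1$ and $f\in\cA_+$,
\[
\Ent_T(f)\le C_\eps\,\IH_T(f)+\eps\,\IV_T(f).
\]
\end{proposition}

\begin{proposition}\label{prop:B}
For all $\phi\in\cA_+$ and $0<a\le1/4$,
\[
\frac{|\nabla P_{1/2}\phi(o)|^2}{P_{1/2}\phi(o)}\le\frac C{\sqrt a}\Ent_{1/2-a}(\wh P_a\phi)+C\sqrt a\,\big(\Ent_{1/2}(\phi)+\IV_{1/2}(\phi)\big).
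\]
\end{proposition}

\begin{proposition}\label{prop:C}
For all $\eps>0$, $t>0$ and $f\in\cA_+$ with $\sup f<1$,
\[
|\nabla P_tf|\le\frac\eps{\sqrt t}\,\cI(P_tf)+C_\eps\,P_t|\nabla f| .
\]
\end{proposition}

\subsection{The Riccati equation and proof of Proposition~\ref{prop:A}}

The next lemma refines the vertical part of \eqref{eq:RLSI}. It says that, unless the horizontal gradient of $f$ is large, $\Psi$ can be comparable to the entropy only if it decreases by a definite amount.

\begin{lemma}\label{lem:riccati}
Let $T=1$ and $f\in\cA_+$. Then
\[
\Psi(1)^2\le C\big(\Psi(\tfrac12)-\Psi(1)+\Phi(0)\big)\Ent_1(f).
\]
\end{lemma}

\begin{proof}
By homogeneity we assume $\mu_1(f)=1$, so that each $E_t$ is the expectation for a probability measure. Put $h=\Ent_1(f)$ and $\lambda=\Lambda(0,o)$. Then $\Psi(1)=|\lambda|^2$. By \eqref{eq:first}, \eqref{eq:entropy} and \eqref{eq:RLSI},
\begin{equation}\label{eq:apriori}
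E_t\Lambda=\lambda,\qquad\Ent_t(f_t)\le h,\qquad\int_0^1E_t|b|^2\,dt=2h,\qquad|\lambda|^2\le16\sigma h .
\end{equation}
Let $\Pi$ be the spectral projection of $A_\lambda^\top A_\lambda$ for the interval $(10^4,\infty)$, and let $r$ be its rank. It commutes with $A_\lambda$. The matrix $\alpha=A_\lambda(I-\Pi)$ is skew-symmetric, and
\begin{equation}\label{eq:split}
|\lambda|^2=\|\alpha\|^2+\|A_\lambda\Pi\|^2,\qquad\|\alpha\|_{\op}\le100,\qquad r\le10^{-4}\|A_\lambda\Pi\|^2\le Ch .
\end{equation}

\emph{Small singular values.} Since $\sH-\sH^\top=A_\Lambda$ and $\langle b,\alpha b\rangle=0$, \eqref{eq:rules} gives
\[
\|\alpha\|^2=E_1\langle\alpha,A_\Lambda\rangle=2E_1\langle\alpha,\sH\rangle=2E_1\dv(\alpha^\top b)=-2E_1\langle b,\alpha\xi_1\rangle .
\]
By Lemma~\ref{lem:score} with $M=\alpha^\top\alpha$, we have $E_1|\alpha\xi_1|^2\le C(|\lambda|^2+h)\le Ch$. Therefore
\begin{equation}\label{eq:small}
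\|\alpha\|^2\le C\sqrt{\Phi(0)\,h}.
\end{equation}

\emph{Large singular values.} Let $\theta(t)=E_t\tr(\Pi\sH)$ and $D(t)=E_t\|\sH\Pi\|^2$. We have $\|\sH\Pi\|\ge\|\Pi\sH\Pi\|\ge\frac12\|\Pi A_\Lambda\Pi\|$. Hence the inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{eq:D}
D(t)\ge\tfrac14\|A_\lambda\Pi\|^2,\qquad\theta(t)^2\le rD(t).
\end{equation}
The matrices $S_l$ of Lemma~\ref{lem:bochner} are symmetric, so by \eqref{eq:rules} and \eqref{eq:riccati}
\[
\theta'=-D+\cR,\qquad\cR(t)=\sum_lE_t\big\langle c_l,\ (\Pi A_l+A_l\Pi)b-S_l\xi_t\big\rangle .
\]
For every $v$ we have $\sum_l|(\Pi A_l\pm A_l\Pi)v|^2\le4\kappa|v|^2$. Thus $M=\sum_lS_l^2$ satisfies $\|M\|_{\op}\le4\kappa$. It also satisfies $\tr M\le4\sum_l\|A_l\Pi\|^2\le4\kappa r\le Ch$. By Lemma~\ref{lem:score}, $E_t\sum_l|S_l\xi_t|^2\le Ch$ for $t\ge1/4$. Using \eqref{eq:apriori} and \eqref{eq:entropy}, we conclude that
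\begin{equation}\label{eq:R}
\int_{1/4}^{1/2}|\cR|\le C\sqrt h\,\Big(\int_0^{1/2}E_t|c|^2\,dt\Big)^{1/2}=C\sqrt{\big(\Psi(\tfrac12)-\Psi(1)\big)h}.
\end{equation}
Let $\chi(t)=\sin4\pi t$, which vanishes at $1/4$ and $1/2$. With all integrals taken over $[1/4,1/2]$, we have $\int\chi^2=1/8$ and $\int(\chi')^2=2\pi^2$. An integration by parts and \eqref{eq:D} give
\[
\int\chi^2D=\int\chi^2\cR+2\int\chi\chi'\theta\le\int|\cR|+\frac12\int\chi^2D+4\pi^2r .
\]
Using \eqref{eq:D} again, we get $\|A_\lambda\Pi\|^2\le64\int|\cR|+256\pi^2r$. By \eqref{eq:split} the last term is at most $\frac12\|A_\lambda\Pi\|^2$. So $\|A_\lambda\Pi\|^2\le128\int|\cR|$, and the lemma follows from \eqref{eq:split}, \eqref{eq:small} and \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Let $0<s\le T$. For $g\in\GG$ apply Lemma~\ref{lem:riccati} to $y\mapsto f(g\,\tau_sy)$, and denote the corresponding functions by $\Phi^g$ and $\Psi^g$. For $0\le r\le1$,
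\[
\int\Phi^g(r)\,d\mu_{T-s}(g)=s\,\Phi(rs),\qquad\int\Psi^g(r)\,d\mu_{T-s}(g)=s^2\,\Psi(rs).
\]
We take the square root in the lemma and integrate over $g$. By the Cauchy--Schwarz inequality, \eqref{eq:entropy} and then \eqref{eq:growth},
\begin{align*}
\Psi(s)^2&\le C\Big(\Psi(\tfrac s2)-\Psi(s)+\frac{\Phi(0)}s\Big)\frac1{s^2}\int_0^s\Phi\\
&\le C\Big(\Psi(\tfrac s2)-\Psi(s)+\frac{\Phi(0)}s\Big)\Big(\Psi(0)+\frac{\Phi(0)}s\Big).
\end{align*}
Fix an integer $N\ge1$ and let $s_0=T/N$. Since $\Psi$ is nonnegative and nonincreasing, one of the numbers $s=2^{-k}s_0$, $0\le k<N$, satisfies $\Psi(s/2)-\Psi(s)\le\Psi(0)/N$. For this $s$,
\[
\Psi(s_0)\le\Psi(s)\le\frac C{\sqrt N}\Big(\Psi(0)+\frac{N^22^N}T\,\Phi(0)\Big).
\]
We now use \eqref{eq:growth} on $[0,s_0]$ and on $[s_0,T]$, and obtain
\[
\sup_{[0,T]}\Phi\le4\Phi(0)+4\kappa s_0\Psi(0)+2\kappa T\Psi(s_0)\le CN^22^N\Phi(0)+\frac C{\sqrt N}\Psi(0).
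\]
As $\Ent_T(f)=\frac12\int_0^T\Phi$, it suffices to take $N$ large.
\end{proof}

\subsection{An energy identity on Wiener space and proof of Proposition~\ref{prop:B}}

In this subsection $T=1/2$, and we work on the Wiener space of $(B_t)_{t\le T}$. We use the following standard facts, for which see \cite[Chapter~1]{Nualart}. Let $D_t=(D_{t,1},\dots,D_{t,n})$ be the Malliavin derivative, and let
\[
\sQ_rY(B)=\E'\,Y\big(e^{-r}B+\sqrt{1-e^{-2r}}\,B'\big)
\]
be the Ornstein--Uhlenbeck semigroup, where $\E'$ averages over an independent copy $B'$ of $B$. It is a contraction of every $L^p$. If $Y$ is smooth in the sense of Malliavin, then $D_t\sQ_rY=e^{-r}\sQ_rD_tY$. For $\Delta B=B_{t'}-B_t$, $t<t'$, Gaussian integration by parts gives
\begin{gather}
\E[Y\Delta B]=\int_t^{t'}\E D_sY\,ds,\label{eq:ibp}\\
\sQ_r(Y\Delta B)=e^{-r}(\sQ_rY)\Delta B+(1-e^{-2r})\int_t^{t'}\sQ_rD_sY\,ds.\label{eq:mehler}
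\end{gather}

Fix $\phi\in\cA_+$, and let $F=\phi(g_T)$ and $F_l=Z_l\phi(g_T)$. Differentiating the formula for $g_T$, we find
\begin{equation}\label{eq:DF}
D_tF=\nabla\phi(g_T)-\sum_lF_l\,A_l(B_T-B_t).
\end{equation}
We always use this version, which is continuous in $t$. In particular $D_0F=\wh\nabla\phi(g_T)$. For $r>0$ put $U=\sQ_rF$ and $\zeta_l=\sQ_rF_l$, and define
\[
\cE_r(t)=\E\frac{|\sQ_rD_tF|^2}{U},\qquad\cJ_r(t)=e^{2r}\,\E\Big[U\sum_l\big|D_t(\zeta_l/U)\big|^2\Big].
\]

\begin{lemma}\label{lem:energy}
For every $r>0$ the function $\cE_r$ is continuously differentiable, and $|\cE_r'|\le2\sqrt{\kappa\cE_r\cJ_r}$. Consequently, for all $t,t'\in[0,T]$,
\begin{equation}\label{eq:equi}
\cE_r(t)\le2\cE_r(t')+2\kappa|t-t'|\int_0^T\cJ_r .
\end{equation}
\end{lemma}

\begin{proof}
Write $\sQ=\sQ_r$, $\rho=e^{-r}$ and
\[
G_t=\sQ D_tF,\qquad\beta_t=G_t/U,\qquad\Gamma_t=\sum_lA_l\,\sQ D_tF_l .
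\]
The variable $U$ is bounded above and away from zero. By \eqref{eq:DF} and its analogue for $F_l$, these three processes are continuous in every $L^p$, $p<\infty$. Let $t<t'$. By \eqref{eq:DF} and \eqref{eq:mehler},
\[
G_{t'}-G_t=\rho\,A_\zeta\Delta B+(1-\rho^2)\int_t^{t'}\Gamma_s\,ds .
\]
We insert this into $\cE_r(t')-\cE_r(t)=\E\langle\beta_t+\beta_{t'},G_{t'}-G_t\rangle$ and apply \eqref{eq:ibp}. Since $\sum_lA_lD_s\zeta_l=\rho\,\Gamma_s$, the result is
\begin{equation}\label{eq:increment}
\cE_r(t')-\cE_r(t)=\int_t^{t'}\E\big[\langle\beta_t+\beta_{t'},\Gamma_s\rangle+\rho^2\langle A_\zeta,N_s\rangle\big]\,ds,
\end{equation}
where
\[
(N_s)_{kj}=\rho^{-1}D_{s,j}(\beta_{t,k}+\beta_{t',k})=\frac{\sQ D_{s,j}(D_{t,k}F+D_{t',k}F)}U-(\beta_{t,k}+\beta_{t',k})\beta_{s,j}.
\]

We claim that $N_s$ is asymptotically symmetric. Let $X^t_k$ be the left-invariant field $X_k+[e_k,B_T-B_t]\cdot Z$, whose coefficients are regarded as constants. Then $D_{t,k}F=X^t_k\phi(g_T)$ and
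\[
D_{s,j}D_{t,k}F=X^s_jX^t_k\phi(g_T)+\mathbf 1_{\{s>t\}}\,[X_k,X_j]\phi(g_T).
\]
Since $[X_k,X_j]=[X^t_k,X^s_j]$, for $t<s<t'$ we obtain
\[
D_{s,j}(D_{t,k}F+D_{t',k}F)=\big(X^t_kX^s_j+X^s_jX^{t'}_k\big)\phi(g_T).
\]
As $t'-t\to0$, the skew-symmetric part of this matrix tends to zero in every $L^p$, $p<\infty$, uniformly in $t$ and $s$. The same is therefore true of $N_s$.

The matrix $A_\zeta$ is bounded and skew-symmetric, so \eqref{eq:increment} shows that $\cE_r'(t)=2\E\langle\beta_t,\Gamma_t\rangle$. Finally,
\[
\Gamma_t=\rho^{-1}U\sum_lA_lD_t(\zeta_l/U)+A_\zeta\beta_t,\qquad\langle\beta_t,A_\zeta\beta_t\rangle=0 .
\]
This proves the identity
\[
\cE_r'(t)=2\rho^{-1}\,\E\Big[U\Big\langle\beta_t,\sum_lA_lD_t(\zeta_l/U)\Big\rangle\Big],
\]
and \eqref{eq:dual} gives the bound on $\cE_r'$. Hence $|\sqrt{\cE_r(t)}-\sqrt{\cE_r(t')}|\le\int_t^{t'}\sqrt{\kappa\cJ_r}$, which implies \eqref{eq:equi}.
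\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $\Sigma=\Ent_T(\phi)+\IV_T(\phi)$, and write $\Ent$ for the entropy under Wiener measure. The usual dissipation formulas for the Ornstein--Uhlenbeck semigroup read
\begin{equation}\label{eq:dissipation}
\frac d{dr}\Ent(\sQ_rF)=-e^{-2r}\int_0^T\cE_r,\qquad\frac d{dr}\,\E\frac{|\zeta|^2}U=-2e^{-2r}\int_0^T\cJ_r .
\end{equation}
Therefore
\begin{equation}\label{eq:budget}
\int_0^2\int_0^T\big(\cE_r(t)+\cJ_r(t)\big)\,dt\,dr\le e^4\Sigma .
\end{equation}
Choose $r_1\in(0,1)$ with $\int_0^T(\cE_{r_1}+\cJ_{r_1})\le e^4\Sigma$. Averaging \eqref{eq:equi} over $t'\in[0,T]$ gives $\sup_t\cE_{r_1}(t)\le C\Sigma$.

Let $\mathcal F$ be generated by the increments of $B$ on $[a,T]$. We apply the inequality of Gross \cite{Gross}, $\Ent(Y)\le\frac12\E\int|D_tY|^2/Y\,dt$, to the path on $[0,a]$, conditionally on $\mathcal F$. This gives
\[
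\Ent(\sQ_{r_1}F)\le\Ent\big(\E[\sQ_{r_1}F\,|\,\mathcal F]\big)+\frac12\int_0^a\cE_{r_1}.
\]
The operator $\sQ_{r_1}$ commutes with $\E[\,\cdot\,|\,\mathcal F]$ and decreases entropy. Moreover $\E[F\,|\,\mathcal F]=\wh P_a\phi(g_a^{-1}g_T)$, and $g_a^{-1}g_T$ has law $\mu_{T-a}$. Using \eqref{eq:dissipation} once more, we get
\begin{equation}\label{eq:smallE}
\int_1^2\int_0^T\cE_r(t)\,dt\,dr\le e^4\Ent(\sQ_{r_1}F)\le C\Ent_{T-a}(\wh P_a\phi)+Ca\Sigma .
\end{equation}
By \eqref{eq:right}, $\E\,\sQ_rD_0F=\nabla P_T\phi(o)$. We use the Cauchy--Schwarz inequality, and then average \eqref{eq:equi} over $t'\in[0,\sqrt a]$:
\[
\frac{|\nabla P_T\phi(o)|^2}{P_T\phi(o)}\le\cE_r(0)\le\frac2{\sqrt a}\int_0^T\cE_r+2\kappa\sqrt a\int_0^T\cJ_r .
\]
Integrate over $r\in[1,2]$ and apply \eqref{eq:budget} and \eqref{eq:smallE}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:C}}

Recall that $\cI(1-y)=\cI(y)$, and that the ratio $\cI/\omega$ lies between two positive numerical constants on $(0,1/2]$. The functions $\omega(y)$ and $\omega(y)^2/y=y\log(1/y)$ are concave on $[0,1]$.

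By translation and dilation it is enough to consider $t=1$ and the point $o$. Replacing $f$ by $1-f$ if necessary, we assume that $q=\mu_1(f)\le1/2$. Put $R=\sqrt{\log(1/q)}$, so that $\omega(q)=qR$. Let $a,\eta,\delta\in(0,1/4]$ be parameters. If $\mu_1(|\nabla f|)>\delta qR$, then \eqref{eq:pointwise} gives
\begin{equation}\label{eq:easycase}
|\nabla P_1f(o)|\le CqR\le C\delta^{-1}\mu_1(|\nabla f|).
\end{equation}
So let us assume that $\mu_1(|\nabla f|)\le\delta qR$.

Let $T=1-a-\delta$ and $u=P_\delta\wh P_af$. Then $\mu_T(u)=q$. By \eqref{eq:pointwise} and Jensen's inequality,
\[
|Zu|\le P_\delta|Z\wh P_af|\le\frac Ca\,\omega(u),\qquad\mu_T\big(\omega(u)^2/u\big)\le qR^2 .
\]
In particular $\IV_T(u)\le Ca^{-2}qR^2$. We estimate $\nabla u$ by applying both Lemma~\ref{lem:L1} and \eqref{eq:pointwise} to $\wh P_af$ at time $\delta$. With $\gamma=2P_\delta\wh P_a|\nabla f|$, this gives
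\[
|\nabla u|\le w+\frac{C\sqrt\delta}a\,\omega(u),\qquad w=\min\Big(\gamma,\ \frac C{\sqrt\delta}\,\omega(u)\Big).
\]
Our assumption says that $\mu_T(\gamma)\le2\delta qR$. Let $\ell=\log(1/(\delta^2q))$, so that $\ell\le4R^2\log(1/\delta)$. Where $u\ge\delta^2q$ we have $w^2/u\le C\gamma\sqrt{\ell/\delta}$. Where $u<\delta^2q$ we have $w^2/u\le C\delta^{-1}u\log(1/u)\le C\delta q\ell$. Therefore
\[
\IH_T(u)\le C\big(\sqrt{\delta\ell}\,qR+\delta q\ell+\delta a^{-2}qR^2\big)\le Ca^{-2}\delta^{1/3}qR^2 .
\]
Proposition~\ref{prop:A}, with $\eta$ in place of $\eps$, now yields
\[
\Ent_T(u)\le Ca^{-2}\big(C_\eta\delta^{1/3}+\eta\big)qR^2 .
\]

Next let $\phi=P_{1/2}f$. As $\phi\le1$, we have $\Ent_{1/2}(\phi)\le qR^2$, and \eqref{eq:pointwise} gives $\IV_{1/2}(\phi)\le CqR^2$. Since $\wh P_a\phi=P_{1/2-\delta}\,u$, it follows from \eqref{eq:entropy} that $\Ent_{1/2-a}(\wh P_a\phi)\le\Ent_T(u)$. By Proposition~\ref{prop:B},
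\[
|\nabla P_1f(o)|^2\le C\Big(\sqrt a+a^{-5/2}\eta+a^{-5/2}C_\eta\delta^{1/3}\Big)q^2R^2 .
\]
We choose first $a$, then $\eta$, then $\delta$, depending only on $\kappa$ and $\eps$, so that the right-hand side is at most $\eps^2\cI(q)^2$. Together with \eqref{eq:easycase}, this proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of the upper bound]
Let $f\in\cA_+$ with $\sup f<1$. Applying \eqref{eq:pointwise} to $f$ and to $1-f$, we find $C_0$, depending only on $\kappa$, such that
\begin{equation}\label{eq:revBobkov}
|\nabla P_sf|\le C_0\,s^{-1/2}\,\cI(P_sf).
\end{equation}
Let $\psi(s)=\mu_{1-s}(\cI(P_sf))$ for $0\le s\le1$. Since $\cI\cI''=-1$,
\begin{equation}\label{eq:psi}
\psi'(s)=\frac12\,\mu_{1-s}\Big(\frac{|\nabla P_sf|^2}{\cI(P_sf)}\Big)\le\frac{C_0}{2\sqrt s}\,\mu_{1-s}(|\nabla P_sf|).
\end{equation}
Proposition~\ref{prop:C} with $\eps=1/(2C_0)$ gives $\psi'(s)\le\psi(s)/(4s)+Cs^{-1/2}\mu_1(|\nabla f|)$. Hence $(s^{-1/4}\psi)'\le Cs^{-3/4}\mu_1(|\nabla f|)$, and
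\[
\psi(1)\le s^{-1/4}\psi(s)+C\mu_1(|\nabla f|).
\]
On the other hand, \eqref{eq:psi} and Lemma~\ref{lem:L1} give $\psi(s)\le\psi(0)+C\sqrt s\,\mu_1(|\nabla f|+|Zf|)$. We combine these two estimates with \eqref{eq:revBobkov} at time $1$. For every $s\in(0,1)$ we get
\begin{equation}\label{eq:almost}
|\mu_1(\wh\nabla f)|\le C\mu_1(|\nabla f|)+Cs^{-1/4}\mu_1(\cI(f))+Cs^{1/4}\mu_1(|\nabla f|+|Zf|).
\end{equation}
By continuity, \eqref{eq:almost} holds for all $f\in\cA$ with $0\le f\le1$.

Now let $h\in\Cc(\GG)$ and $\delta>0$. Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. For $y\in\R$ the function $f^y=\chi(h-y)$ belongs to $\cA$. At every point of $\GG$,
\[
\int_\R\chi'(h-y)\,dy=1,\qquad\int_\R\cI(f^y)\,dy\le\delta .
\]
Apply \eqref{eq:almost} to $f^y$ and integrate over $y$. This gives
\[
|\nabla P_1h(o)|\le C\mu_1(|\nabla h|)+Cs^{-1/4}\delta+Cs^{1/4}\mu_1(|\nabla h|+|Zh|).
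\]
Letting first $\delta\to0$ and then $s\to0$, we obtain $|\nabla P_1h(o)|\le C\mu_1(|\nabla h|)$. This extends to $h\in\Cp$ by \eqref{eq:right}, a cutoff and dominated convergence. Translations and dilations give the inequality at all points and times.

The constant depends only on the upper bound $\kappa$ for $\kappa(\GG)$. So the supremum $K(\kappa)$ of the best constants over all groups with $\kappa(\GG)\le\kappa$ is finite, and it is nondecreasing in $\kappa$.
\end{proof}

\begin{proof}[Proof of the converse]
Now let $\kappa=\kappa(\GG)$, and let $v$ be a unit vector with $\sum_lA_l^\top A_lv=\kappa v$. Put
\begin{equation}\label{eq:test}
f(x,z)=\langle A_zv,x\rangle+\frac\kappa2\langle v,x\rangle,\qquad Y=\sum_l\langle A_lv,x\rangle A_lx .
\end{equation}
Then $\nabla f=A_zv+\frac12(Y+\kappa v)$ and $\wh\nabla f=\nabla f-Y$. Under $\mu_1$ the vector $x$ is standard Gaussian. We have $\E[z\,|\,x]=0$ by time reversal of $B$, and $\E[z_lz_k]=\delta_{lk}/8$ by the It\^o isometry. Moreover $\E Y=-\kappa v$. Since the variance of $\langle Mx,x\rangle$ is at most $2\|M\|^2$,
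\[
\E|Y+\kappa v|^2\le2\sum_{l,k}\langle A_lv,A_kv\rangle\langle A_l,A_k\rangle=2\kappa .
\]
It follows that
\[
\mu_1(|\nabla f|^2)\le\frac\kappa8+\frac\kappa2=\frac{5\kappa}8,\qquad\nabla P_1f(o)=\kappa v .
\]
Also, the variance of $f$ is at least that of $\E[f\,|\,x]$, which is $\kappa^2/4$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $K=K(\kappa(\GG))$. For $f\in\cA_+$, Theorem~\ref{thm:main} and the Cauchy--Schwarz inequality give $\Phi(s)\le K^2\Phi(0)$. Hence $\Ent_T(f)\le\frac12K^2T\,\IH_T(f)$ by \eqref{eq:entropy}. Applied to $h^2+\eps$ with $h\in\Cc(\GG)$, this gives \eqref{eq:LSI} for such $h$. Inequality \eqref{eq:GII} for $f\in\cA$ follows by inserting Theorem~\ref{thm:main} in \eqref{eq:psi}. Both extend to $\Cp$ by a cutoff. Finally, \eqref{eq:LSI} implies \eqref{eq:PI} with the same constant by linearization, and $(\mathrm{GB}_1)\Rightarrow(\mathrm{GB}_p)\Rightarrow(\mathrm{GB}_2)$ by Jensen's inequality. The equivalences now follow from Theorem~\ref{thm:main}.
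\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Families of Carnot groups}

Recall that $\GG$ is of H-type if it has structure matrices $J_1,\dots,J_m$ with $J_l^\top J_k+J_k^\top J_l=2\delta_{lk}I$. The group of a finite simple graph on $\{1,\dots,n\}$ has one structure matrix $(e_je_i^\top-e_ie_j^\top)/\sqrt2$ for each edge $\{i,j\}$. Its diffusion consists of a Brownian motion at each vertex and a L\'evy area along each edge.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Every group satisfies $m/n\le\kappa(\GG)\le m/2$, and $\kappa(\GG_1\times\GG_2)=\max\{\kappa(\GG_1),\kappa(\GG_2)\}$.
\item If the structure matrices commute, then $\kappa(\GG)\le1/2$.
\item If $\GG$ is of H-type, then $\kappa(\GG)=m/n<1$.
\item For the group of a graph of maximal degree $d$, $\kappa(\GG)=d/2$. In particular, the free group of step two with $n$ generators has $\kappa(\GG)=(n-1)/2$.
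\end{enumerate}
\end{proposition}

\begin{remark}
By (2), Theorem~\ref{thm:main} contains the dimension-independent gradient bound of \cite{BGS} for groups of step two, although with a worse constant. By (3), the constants in \cite{Eldredge, HuLi} can be replaced by a universal one. Part (4) provides families in which both $n$ and $m$ are unbounded, such as boxes in $\mathbb Z^d$. It also shows that some hypothesis is needed, since on free groups the constants tend to infinity.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $\Theta=\sum_lA_l^\top A_l$, so that $\kappa(\GG)=\|\Theta\|_{\op}$. We have $\tr\Theta=m$, and $\|A\|_{\op}^2\le\frac12\|A\|^2$ for skew-symmetric $A$. For a product, $\Theta$ is block diagonal. This proves (1). In case (4), $\Theta$ is diagonal, and its entries are half the degrees of the vertices. The free group corresponds to the complete graph. Commuting skew-symmetric matrices can be brought simultaneously to block diagonal form, with blocks of size at most two, by an orthogonal change of basis. Their span is then contained in the span attached to a graph of maximal degree one, and (2) follows. In case (3), $A_l=J_l/\sqrt n$ and $\Theta=(m/n)I$. Here $m<n$, because $v,J_1v,\dots,J_mv$ are orthonormal when $|v|=1$.
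\end{proof}

\subsection{Homogeneous spaces and Grushin operators}

The projection argument of \cite{BGS, Zhang} carries Theorem~\ref{thm:main} over to quotients. Suppose that $\GG$ acts smoothly on the right on a manifold $M$, and let $Y_j$ be the vector field induced by $X_j$. Put $\nabla^Mf=(Y_1f,\dots,Y_nf)$. The semigroup generated by $\frac12\sum_jY_j^2$ is $P^M_tf(y)=\E f(y\cdot g_t)$.

\begin{corollary}
For all $f\in\Cc(M)$ and $t>0$,
\[
|\nabla^MP^M_tf|\le K(\kappa(\GG))\,P^M_t|\nabla^Mf|,
\]
and $P_t^M$ satisfies \eqref{eq:LSI} for these functions with $C=K(\kappa(\GG))^2$.
\end{corollary}

\begin{proof}
The function $g\mapsto f(y\cdot g)$ has bounded left-invariant derivatives of all orders, so it belongs to $\Cp$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:main} to it at the point $o$.
\end{proof}

\begin{example}
The Grushin operator $\Delta_x+|x|^2\Delta_y$ on $\R^k\times\R^d$ is the sum of the squares of the fields $\partial_{x_i}$ and $x_i\partial_{y_l}$. They are induced by an action of the group whose first layer has the orthonormal basis $e_i$, $e_{il}$ and whose structure matrices are
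\[
A_l=\frac1{\sqrt{2k}}\sum_{i=1}^k\big(e_{il}e_i^\top-e_ie_{il}^\top\big),\qquad1\le l\le d .
\]
This group has $\kappa=d/(2k)$. So the constants in the gradient bound and in the logarithmic Sobolev inequality can be chosen to depend only on the ratio $d/k$.
\end{example}

\subsection{Infinite-dimensional Heisenberg-like groups}

Let $(A_l)$ be a finite or infinite sequence of skew-symmetric Hilbert--Schmidt operators on $\ell^2$ satisfying \eqref{eq:normal}, and define $\kappa\in(0,\infty]$ by \eqref{eq:kappa}. Let $B$ be a cylindrical Brownian motion on $\ell^2$. Then $\langle v,B_t\rangle$ is defined for $v\in\ell^2$, the process $A_lB_t$ takes values in $\ell^2$, and we can set
\[
z^l_t=\frac12\int_0^t\langle A_lB_s,dB_s\rangle .
\]
The law of $(B_t,z_t)$ is the hypoelliptic heat kernel measure. For finitely many $A_l$ this includes the measures studied in \cite{BGM} on the groups of \cite{DriverGordina}. A cylinder function is a random variable
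\[
F=f\big(\langle v_1,B_t\rangle,\dots,\langle v_k,B_t\rangle,z^1_t,\dots,z^m_t\big),\qquad v_i\in\ell^2,\quad f\in\Cp(\R^{k+m}).
\]
Its horizontal gradient is the $\ell^2$-valued variable
\[
\nabla F=\sum_{i\le k}(\partial_if)\,v_i+\frac12\sum_{l\le m}(\partial_{k+l}f)\,A_lB_t,
\]
and $\wh\nabla F$ is obtained by changing the sign of the second sum. As in \eqref{eq:right}, $\E\wh\nabla F$ is the horizontal gradient of the heat semigroup at the identity.

\begin{theorem}\label{thm:infinite}
If $\kappa<\infty$, then with $K=K(\kappa+1)$ every cylinder function satisfies
\begin{gather*}
|\E\wh\nabla F|\le K\,\E|\nabla F|,\\
\E[F^2\log F^2]-\E[F^2]\log\E[F^2]\le2K^2t\,\E|\nabla F|^2 .
\end{gather*}
If $\kappa=\infty$, neither inequality holds with any finite constant.
\end{theorem}

\begin{remark}
For a center of dimension one, the logarithmic Sobolev inequality is due to Gordina and Luo \cite{GordinaLuo}. The condition $\kappa<\infty$ holds whenever the center is finite-dimensional. For the system of Brownian motions and L\'evy areas on a countable graph, it holds exactly when the degrees are bounded.
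\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Fix $F$, and let $\pi_n$ be the projection onto the first $n$ coordinates. For $l\le m$ the matrices $A^n_l=\pi_nA_l\pi_n$ converge to $A_l$ in Hilbert--Schmidt norm, so their Gram matrix tends to the identity. For large $n$ they are therefore the structure matrices, before normalization, of a Carnot group $\GG_n$ with $\kappa(\GG_n)\le\kappa+1$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:main} on $\GG_n$ to the function
\[
(x,z)\mapsto f\big(\langle\pi_nv_1,x\rangle,\dots,\langle\pi_nv_k,x\rangle,z\big).
\]
The variables $\langle\pi_nv_i,B_t\rangle$, $A^n_lB_t$ and $\frac12\int_0^t\langle A^n_lB_s,dB_s\rangle$ converge in $L^2$ by the It\^o isometry. They lie in the first two Wiener chaoses, so they converge in every $L^p$, $p<\infty$. Both inequalities thus pass to the limit.

For the converse we may take $t=1$ by scaling. Fix $m$, and let $v$ be a unit eigenvector for the largest eigenvalue $\kappa_m$ of the trace class operator $\sum_{l\le m}A_l^\top A_l$. Formula \eqref{eq:test}, with $\kappa_m$ in place of $\kappa$, defines a cylinder function, and the computation following it applies without change. Hence the first inequality implies $\kappa_m\le\frac58K^2$. The second implies the Poincar\'e inequality, and so $\kappa_m\le\frac52K^2$. It remains to note that $\kappa_m$ increases to $\kappa$.
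\end{proof}

\end{document}
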